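\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\epr}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1:}}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\rank}{rank}

\title{L-matrices and 2-colourable hypergraphs\\ of bounded deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The recognition algorithm for Pfaffian bipartite graphs is known to decide whether a square matrix is an L-matrix, and whether a signed hypergraph of maximal deficiency $0$ is $2$-colourable. Kullmann conjectured that the latter problem remains solvable in polynomial time for every fixed maximal deficiency $k$. We prove this conjecture by giving a deterministic algorithm. We deduce that L-matrices with $m$ rows and $m+k$ columns can also be recognised in deterministic polynomial time.
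\end{abstract}

\section{Introduction}

All algorithms constructed below are deterministic. A {\it sign matrix} is a matrix $M$ with entries in $\{0,1,-1\}$ and no zero column. Column $c$ {\it meets} row $i$ if $M_{ic}\ne0$. For a set $A$ of columns, $VA$ denotes the set of rows met by members of $A$. The {\it maximal deficiency} of $M$ is
$$\delta^*(M)=\max_A\,(|A|-|VA|).$$
A {\it signing} assigns a value $\sigma_i\in\{0,1,-1\}$ to each row $i$, and is {\it strict} if no value is $0$. It {\it splits} column $c$ if both $1$ and $-1$ occur among the products $\sigma_iM_{ic}$. A set of columns is {\it splittable} if some strict signing splits all of them.

Thus the incidence matrix of a hypergraph is splittable precisely when the hypergraph is $2$-colourable. For general sign matrices the question is not-all-equal satisfiability. Equivalently, it is satisfiability for clause-sets that are closed under complementation, and in that setting $\delta^*$ is called the maximal reduced deficiency.

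We call $M$ an {\it L-matrix} if every real matrix with the same sign pattern has linearly independent rows. These matrices underlie the theory of sign-solvable linear systems \cite{BS}. Klee, Ladner and Manber \cite{KLM} showed that their recognition is co-NP-complete, even for $m$ rows and $m+\lfloor m^{1/j}\rfloor$ columns with $j$ fixed. The square case is equivalent to the recognition of Pfaffian bipartite graphs, and its connection with hypergraph colouring goes back to Seymour \cite{Se}. The first part of the next theorem is due to Robertson, Seymour and Thomas \cite{RST} and McCuaig \cite{Mc}. Kullmann \cite{Ku} derived the second part from it.

\begin{thm}
One can decide in polynomial time whether a square sign matrix is an L-matrix, and whether a sign matrix $M$ with $\delta^*(M)=0$ is splittable.
\end{thm}

Kullmann conjectured that $0$ may be replaced here by any constant. (See \cite{Ku}, and \cite{KBK,KZ} for the surrounding theory.) The analogous statement for ordinary satisfiability is true \cite{FKS,Sz}, but already the case $\delta^*=0$ of the conjecture contains the even directed circuit problem. We prove the conjecture in Theorem 5. In Theorem 6 we extend the first part of Theorem 1 to matrices with a fixed number of additional columns. Neither proof uses Theorem 1.

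Our plan has parallels in the work of Little, Rendl and Fischer \cite{LRF} on forbidden subgraphs for Pfaffian graphs. They build a graph by adjoining ears, and examine the first stage at which a parity condition fails. At most two ears have to be adjoined at once. They then record, in order, how a minimal configuration attaches to what is already present. A long record either contradicts minimality or exposes a fixed subgraph, and so only finitely many cases survive. Their parity condition is the absence of an {\it intractable} set, that is, a set of alternating circuits with empty sum of which an odd number have the wrong parity.

We use no theorem of \cite{LRF}, but each of these steps has a counterpart here. To split a column is to satisfy one of several linear equations over $GF(2)$. A choice of one equation for each column succeeds exactly when it includes no intractable set, in the same sense. We collect successful choices in a polynomial $f$, whose variables are the edges of a directed graph, and we must decide whether $f=0$. We start from a suitable weighting of the edges, and adjoin a minimal set $S$ of freely weighted edges that makes $f$ non-zero. The main task is to bound $|S|$, and this bound takes the place of the two-ear theorem. If $S$ is large, then Ramsey's theorem leaves two cases:
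\begin{enumerate}
\item[(a)] many edges of $S$ can be ordered so that the later ones are poorly connected to the earlier ones;
\item[(b)] many edges of $S$ are highly connected to a single cylindrical wall.
\end{enumerate}
In each case we find a zero of $f$ that the minimality of $S$ forbids.

Some ingredients are borrowed. Counting solutions modulo $2$ is the method of Chevalley and Warning. Determinants in characteristic $2$ have given randomised algorithms for shortest even circuits \cite{BHK} and for Pfaffian recognition \cite{PS}. Seeking a monomial of small support after a shift is an idea from \cite{ASS}, and our sums of interpolating curves follow Shpilka and Volkovich \cite{SV}. Lemma 4 is modelled on the bound of Feldmann and Marx \cite{FM} for the cutwidth of minimal Steiner networks.

Two further results need to be stated. The first is due to Rado \cite{Ra}, and its algorithmic part to Edmonds \cite{Ed}.

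\begin{thm}
Let $(W_c)_{c\in C}$ be a finite family of finite sets of vectors over $GF(2)$. The largest number of linearly independent vectors that can be selected, at most one from each $W_c$, is
$$\min_{A\subseteq C}\Big(|C-A|+\rank\bigcup_{c\in A}W_c\Big).$$
A largest selection and a minimising set $A$ can be found in polynomial time.
\end{thm}

For the second, let $D$ be a directed graph with vertex set $VD$ and edge set $ED$. Paths and circuits in $D$ are directed, a path may consist of one vertex, and ``disjoint'' means vertex-disjoint. A vertex set {\it separates} $X$ from $Y$ if it meets every path from $X$ to $Y$. A set $B\subseteq VD$ is {\it well-linked} if there are $|X|$ disjoint paths from $X$ to $Y$ whenever $X,Y\subseteq B$ and $|X|=|Y|$.

Take disjoint circuits $C_1,\dots,C_q$ of length $2q$ and disjoint paths $J_1,\dots,J_{2q}$, where $J_j$ passes through the $j$th vertex of every circuit. It visits the circuits in increasing order for odd $j$ and in decreasing order for even $j$. Replace each vertex of degree $4$ by an edge whose tail receives the two entering edges and whose head emits the two leaving edges. A subdivision of the result is a {\it wall of order $q$}. Its vertices of degree $3$ are its {\it nails}, and the segments of the $J_j$ between consecutive circuits are its {\it rungs}. We say that the wall is {\it attached} to $B$ if, for each set $N$ consisting of one nail on every $C_i$, there are $q$ disjoint paths from $N$ to $B$ and also $q$ disjoint paths from $B$ to $N$. We use the directed grid theorem of Kawarabayashi and Kreutzer in its form for well-linked sets. (See the full version of \cite{KK}, and also \cite{KKKX}.)

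\begin{thm}
For every $q$ there is an integer $g(q)\ge q$ with the following property. If $B$ is a well-linked set of $g(q)$ vertices in a directed graph, then the graph contains a wall of order $q$ attached to $B$.
\end{thm}

\section{Preliminary Lemmas}

We write a strict signing as $\sigma_i=(-1)^{y_i}$, where $y_i\in GF(2)$. If column $c$ meets distinct rows $i$ and $j$, let
$$\varphi_{cij}(y)=\begin{cases}y_i+y_j&\text{if }M_{ic}=M_{jc},\\ y_i+y_j+1&\text{otherwise.}\end{cases}$$
These are the {\it forms} of $c$. The column is split if and only if one of its forms has value $1$. In this test $i$ may be any fixed row that $c$ meets.

A {\it tree for} a set $A$ of columns is a tree with vertex set $VA$ whose edges are assigned to distinct columns of $A$, each such column meeting both ends of its edge.

\begin{lem}
Given a sign matrix $M$, we can find in polynomial time sets $A_1,\dots,A_p$ of columns, and a tree for each, such that $M$ is splittable if and only if every $A_i$ is. Moreover, if $A$ is a minimal unsplittable set of columns, then the rows in $VA$ can be matched to distinct columns of $A$ that meet them.
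\end{lem}

\pf Let $W_c$ be the set of linear parts of the forms of $c$. Take a largest selection and a minimising set $A$ as in Theorem 2. Since equality holds there, the selection consists of a basis for the span $W$ of $\bigcup_{c\in A}W_c$, together with one vector for each column outside $A$.

Suppose that $y$ splits every column of $A$. We may add to $y$ a vector that is annihilated by $W$ and takes prescribed values on the other selected vectors. In this way all the columns are split. Now partition $A$ into connected components $A_1,\dots,A_p$, two columns being adjacent if they meet a common row. The sets $VA_i$ are disjoint, and so $A$ is splittable if and only if each $A_i$ is. The linear parts of the forms of $A_i$ span the vectors of even weight on $VA_i$. Hence the selected ones are the edges of a tree for $A_i$.

For the last assertion, apply the first to the minimal unsplittable set $A$. Some $A_i$ is unsplittable and therefore equals $A$, so there is a tree for $A$. The forms given by its edges can all be made equal to $1$. Hence some column $c\in A$ is not used by the tree. Match $c$ to a row $o$ that it meets. Match every other row to the column of the first edge on its path to $o$ in the tree. \epr

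Let $\F$ be the algebraic closure of $GF(2)$. Let $\Omega$ be an algebraically closed extension of $\F$ containing all the indeterminates that we shall need.

\begin{lem}
Let $\ell_1,\dots,\ell_{m+k}$ be affine functions of $y_1,\dots,y_m$ with coefficients in $\Omega$, and let
$$\Sigma=\sum_{y\in\{0,1\}^m}\ell_1(y)\cdots\ell_{m+k}(y).$$
\begin{enumerate}
\item[(a)] For fixed $k$, we can compute $\Sigma$ with polynomially many field operations.
\item[(b)] If the linear parts of $\ell_1,\dots,\ell_m$ have rank less than $m-2k$, then $\Sigma=0$.
\end{enumerate}
\end{lem}

\pf In characteristic $2$, a monomial sums to $1$ over the cube if it involves every variable, and to $0$ otherwise.

(a) A term in the expansion of the product takes a variable or the constant from each factor. Call a factor exceptional if it supplies its constant, or a variable that another factor also supplies. A term involving every variable has at most $2k$ exceptional factors. Enumerate these factors and what they supply. The other factors must supply the remaining variables bijectively. Their total contribution is a permanent, and hence a determinant.

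(b) Let the rank be $m-j$, and choose $t_1,\dots,t_{m-j}$ among $\ell_1,\dots,\ell_m$ with independent linear parts. Then $\ell_1\cdots\ell_m$ is a linear combination of products $\prod t_i^{\alpha_i}$ with all $\alpha_i\ge1$ and $\sum\alpha_i\le m$. On the cube, the square of an affine function is affine. Each of these products therefore agrees on the cube with a polynomial of degree at most $\sum(\alpha_i+1)/2\le m-j/2$. Since $j>2k$, the whole summand agrees with a polynomial of degree less than $m$. \epr

A directed graph $D$ without loops is {\it rooted} if it has a vertex $o$, left by no edge, that can be reached from every vertex. For the rest of this section let $D$ be rooted, and let $U=VD-\{o\}$. We write $e^-$ for the tail of an edge $e$, and $P^-$ for the set of tails of a set $P$ of edges. We call $P$ {\it scattered} if its edges have distinct tails.

Let $u_v$ ($v\in U$) be the unit row vectors of $\Omega^U$, and put $u_o=0$. For an edge $e$ from $v$ to $w$, let $d_e=u_v-u_w$. The unit vectors of $\Omega^{ED}$ are denoted by $1_e$. Given $x\in\Omega^{ED}$, let $L(x)$ be the $U\times U$ matrix whose row $v$ is $\sum_{e^-=v}x_ed_e$. When it is non-singular, define an $ED\times ED$ matrix $K(x)$ by
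$$K(x)_{ee'}=d_e\,L(x)^{-1}u_{v}^{\mathsf T},\qquad\text{where $v$ is the tail of $e'$.}$$

Let $P$ and $Q$ be scattered sets. Form $L_{P,Q}(x)$ from $L(x)$ by deleting the rows in $Q^-$ and appending the rows $d_e$ for $e\in P$. Multiplication on the right by $L(x)^{-1}$ shows that
\begin{equation}
\rank L_{P,Q}(x)=|U|-|Q|+\rank K(x)[P,Q],
\end{equation}
where $[P,Q]$ indicates the submatrix with rows $P$ and columns $Q$.

A minor is linear in each of its rows. Hence the largest rank of $L_{P,Q}(x)$ is the size of a largest independent selection from the sets
\begin{equation}
\{d_e: e^-=v\}\quad(v\in U-Q^-),\qquad\qquad\{d_e\}\quad(e\in P).
\end{equation}
By Theorem 2, a vector $x$ of zeros and ones attaining this rank can be found in polynomial time. As $D$ is rooted, $L(x)$ is non-singular when the $x_e$ are independent indeterminates. We denote the rank of $K(x)[P,Q]$ in that case by $\kappa(P,Q)$. The next lemma compares $\kappa$ with connectivity in $D$.

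\begin{lem}
Let $P$ and $Q$ be scattered.
\begin{enumerate}
\item[(a)] If $X$ separates $P^-$ from $Q^-$, then $\kappa(P,Q)\le2|X|$.
\item[(b)] If $\kappa(P,Q)<s$, then $P$ is a disjoint union $P_0\cup P_1\cup\dots\cup P_p$ such that $|P_0|<s$, each $P_i^-$ with $i\ge1$ is separated from $Q^-$ by fewer than $2s$ vertices, and $\kappa(P_i,P_j)=0$ for all distinct $i,j\ge2$.
\end{enumerate}
\end{lem}

\pf (a) Let $Z$ be the set of vertices of $U$ that can be reached from $P^--X$ in $D-X$. Then $Z\cap Q^-=\emptyset$. The rows of $L_{P,Q}$ indexed by $Z$, and the rows $d_e$ with $e^-\in Z$, lie in the span of $\{u_v:v\in Z\cup X\}$. There are at most $|U|-|Q|-|Z|+|X|$ other rows. Now apply (1).

(b) Apply Theorem 2 to the sets (2). Let the minimising subfamily be indexed by $Z\subseteq U-Q^-$ and $P'\subseteq P$. Consider the undirected graph on $VD$ formed by $P'$ and the edges with tails in $Z$, and let $C$ range over the vertex sets of its components. The vectors $d_e$ belonging to $C$ span a space of dimension $|C|-1$. Hence (1) gives
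$$|P-P'|+\sum_C(|C-Z|-1)=\kappa(P,Q)<s.$$
If a path starts in $C$, then its first vertex outside $Z$ lies in $C$. Therefore $C-Z$ separates $C$ from $Q^-$, and it is non-empty because $o$ can be reached from $C$.

Let $P_0=P-P'$. Let $P_1$ consist of the edges of $P'$ in components with $|C-Z|\ge2$. The union of these sets $C-Z$ has fewer than $2s$ vertices. Let each remaining component contribute its edges in $P'$ as a further set $P_i$. For such a component $C$, the $|C|-1$ rows of $L(x)$ indexed by $C\cap Z$ are independent, and so they span the vectors $d_e$ belonging to $C$. Thus $d_eL(x)^{-1}$ is supported in $C$ for every $e\in P_i$. The last assertion follows. \epr

We next show that the walls of Theorem 3 can be found.

\begin{lem}
Let $q$ be fixed. Given a well-linked set $B$ of $g=g(q)$ vertices of $D$, we can construct in polynomial time a list of walls of order $q$, at least one of which is attached to $B$.
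\end{lem}

\pf Using network flows, find a minimal subgraph $H$ in which $B$ is well-linked. It is the union of at most $g4^g$ paths. We show that its underlying graph has bounded tree-width.

Form $H'$ by replacing each vertex $v$ with an edge from $v'$ to $v''$, in the usual way. Fix $X,Y\subseteq B$ with $|X|=|Y|$. For $Z\subseteq VH'$, add to the number of edges leaving $Z$ the number of $v\in X$ with $v'\notin Z$ and the number of $v\in Y$ with $v''\in Z$. The total is at least $|X|$, and we call $Z$ tight if equality holds. By minimality, every edge of $H$ leaves a tight set for some pair $(X,Y)$.

For a given pair, submodularity shows that the union and intersection of two tight sets are tight, and that no edge joins their two differences. Uncrossing therefore gives a chain of tight sets such that every edge leaving a tight set leaves a member of the chain. At most $g$ edges leave a tight set, so each of our paths enters it at most $g+1$ times. Hence at most $w=g+g4^g(g+1)$ edges have exactly one end in it.

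There are at most $4^g$ chains. Give each vertex of $H'$ the vector of its levels in these chains, and order the vertices lexicographically by these vectors. An edge between vertices with equal vectors joins some $v'$ to $v''$, and we make its ends consecutive. Consider an initial segment of this order. With at most one exception, an edge with just one end in the segment crosses one of the at most $2\cdot4^g$ tight sets that bound the levels of the segment's last vertex. Thus $H'$ has cutwidth at most $2w4^g+1$. It follows that the tree-width of $H$ is bounded in terms of $q$.

For every placement of the nails, we must find a fixed number of internally disjoint paths with prescribed ends. In a graph of bounded tree-width this takes polynomial time \cite{JRST}. List one wall of $H$ for each feasible placement. By Theorem 3, some wall of $H$ is attached to $B$. This property depends only on the placement of the nails. \epr

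A matrix is {\it generic} over a field if its entries are algebraically independent over that field. If no field is named, then $\F$ is understood.

\begin{lem}
Let $n\ge1$, $l=(2n-1)n^2$ and $q=l+2n+1$. Given a wall $W$ of order $q$ in $D$, we can find in polynomial time a vector $\pi\in\{0,1\}^{ED}$ and a set $T$ of $n$ edges with the following properties. The tails of $T$ are nails on distinct circuits $C_i$. Moreover there is a vector $x$, differing from $\pi$ in at most $2l$ coordinates, such that $L(x)$ is non-singular and $K(x)[T,T]$ is generic.
\end{lem}

\pf Let $1\le i\le n$ and $j=i\pm1\ge1$. Let $E_{ij}(p)$ be obtained from the $n\times n$ identity matrix by putting $1-p$ in position $(i,i)$ and, if $j\le n$, putting $p$ in position $(i,j)$. List these $2n-1$ pairs $(i,j)$, and repeat the list $n^2$ times. Let $E$ be the corresponding product of $l$ matrices, with independent indeterminates $p_1,\dots,p_l$.

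We first check that $E$ is generic. For each pair, the matrices $E_{ij}(p)$ with $p\ne1$ form a group. The Zariski closures in $GL_n$ of the products of $0,1,2,\dots$ repetitions of the list form an increasing sequence of irreducible varieties. Once two consecutive terms agree, the sequence is constant. After $n^2$ repetitions it has therefore reached the closed group $G$ that the matrices generate.

Now $G$ contains all scalings of row $n$. Suppose that it contains all scalings of row $i+1$. By conjugating $E_{i,i+1}(p)$ with them and taking the closure, we obtain all scalings of row $i$ and all additions of multiples of row $i+1$ to row $i$. Hence $G$ contains every scaling, and then also the additions of multiples of row $i$ to row $i+1$. Thus $G=GL_n$, and $E$ is generic.

The wall is strongly connected, so it does not contain $o$. Take a shortest path from $W$ to $o$. Reversing the numbering of the circuits if necessary, we may assume that it starts in the subgraph $W^+$ formed by $C_{n+1},\dots,C_q$ and the rungs between them. Renumber the paths cyclically so that $J_1$ runs from $C_1$ to $C_q$. Let $W_0$ consist of the vertices of $C_1,\dots,C_n$ and the internal vertices of the rungs that start on them. Since $W^+$ is strongly connected, each of its vertices can reach $o$ in $D-W_0$.

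Choose one edge leaving each vertex of $U$, as follows. In $W_0$, follow the circuit $C_i$ or, at an internal vertex of a rung, the rung. For the vertices that can reach $o$ in $D-W_0$, use a tree in $D-W_0$ directed towards $o$. For the other vertices, use a forest directed towards $W_0$. Let $\pi$ be the incidence vector of the chosen edges. For $i\le n$, let $e_i$ be the first edge of the rung of $J_1$ that leaves $C_i$. Put $v_i=e_i^-$ and $T=\{e_1,\dots,e_n\}$.

If the $t$th factor of $E$ is $E_{ij}(p_t)$, take the rung from $C_i$ to $C_j$ that lies in $J_{2t}$ or $J_{2t+1}$. Give its first edge weight $p_t$, and give the edge of $C_i$ with the same tail weight $1-p_t$. Let $x$ agree with $\pi$ elsewhere.

The weights leaving each vertex of $U$ sum to $1$. Suppose that $L(x)\psi=\sum_i c_iu_{v_i}^{\mathsf T}$, and put $\psi_o=0$. Then $\psi_v$ is the weighted sum of the values of $\psi$ at the successors of $v$, increased by $c_i$ if $v=v_i$. In particular $\psi$ vanishes on $C_{n+1}$. Going once round the circuits, we find that the column vector $\Psi=(\psi_{v_i})$ satisfies
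$$\Psi=c+E\Psi.$$
Every circuit of edges of non-zero weight passes through some $v_i$. If $c=0$, then $\Psi=0$ and consequently $\psi=0$. Hence $L(x)$ is non-singular.

Finally, the value of $\psi$ at the head of $e_i$ is $\psi_{v_{i+1}}$ if $i<n$, and is $0$ if $i=n$. Therefore
$$K(x)[T,T]=(I-N)(I-E)^{-1},$$
where $N$ has ones just above the diagonal and zeros elsewhere. This matrix is generic because $E$ is. \epr

We shall also need two facts about generic matrices.

\begin{lem}
\begin{enumerate}
\item[(a)] If $G$ is a generic $h^2\times h^2$ matrix, then $G+Y$ has nullity $h$ for some diagonal matrix $Y$ over $\Omega$.
\item[(b)] Let $b\ge s^2+s$. Let $G_1$ be an $s\times b$ matrix and $G_2$ a $b\times s$ matrix, both of rank $s$ and with entries in a field $\F_1$. Let $N$ be a $b\times b$ matrix that is generic over $\F_1$. Then the $b$ products of column $j$ of $G_1N$ with row $j$ of $NG_2$ span the $s\times s$ matrices.
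\end{enumerate}
\end{lem}

\pf (a) Index rows and columns by the pairs $(\alpha,\beta)$ with $1\le\alpha,\beta\le h$. Let $H_1$ and $H_2$ be the $h^2\times h$ matrices whose rows $(\alpha,\beta)$ are the $\alpha$th and the $\beta$th unit vectors respectively. Choose a matrix $G_0$ whose left and right kernels are the column spaces of $H_1$ and $H_2$. The variety of matrices of nullity $h$ is smooth at $G_0$, and its tangent space is the kernel of the map $X\mapsto H_1^{\mathsf T}XH_2$. This map takes the diagonal matrices onto all $h\times h$ matrices. Hence the map $(G',Y)\mapsto G'-Y$, where $G'$ has nullity $h$ and $Y$ is diagonal, has a surjective differential at $(G_0,0)$. It is therefore dominant, and its image contains every generic matrix.

(b) It is enough to exhibit one matrix $N$ over $\F_1$ with the spanning property. Fix $s$ indices on which the columns of $G_1$ are independent. Choose an $s\times b$ matrix $H_1$ and a $b\times s$ matrix $H_2$ such that, on $s^2$ of the other indices $j$, the products of column $j$ of $H_1$ with row $j$ of $H_2$ are the matrix units. Adjust the rows of $H_2$ at the fixed indices so that $G_1H_2=H_1G_2$. Let $G_1^+$ be a right inverse of $G_1$ and $G_2^+$ a left inverse of $G_2$. Then
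$$N=G_1^+H_1+H_2G_2^+-G_1^+G_1H_2G_2^+$$
satisfies $G_1N=H_1$ and $NG_2=H_2$. \epr

\section{The Main Results}

Let $D$ be rooted, with $U\ne\emptyset$, and let $h\ge1$. A polynomial $f$ over $GF(2)$ in the variables $x_e$ ($e\in ED$) is called {\it $h$-singular} if it has the following properties.
\begin{enumerate}
\item[(a)] For each $v\in U$, it is homogeneous of degree $1$ in the variables of the edges leaving $v$.
\item[(b)] It vanishes at every $x\in\Omega^{ED}$ for which $L(x)$ has nullity at least $h$.
\end{enumerate}

\begin{thm}
Let $h$ be fixed. Given $D$, we can construct in polynomial time a set of points, over an extension of $GF(2)$ of polynomial size, such that every non-zero $h$-singular polynomial is non-zero at one of them.
\end{thm}

\pf We use the following constants, all of which depend only on $h$:
\begin{gather*}
s=h^2,\qquad b_0=4s\,2^{h+1},\qquad b_1=2b_0+2s,\qquad b=s+4b_1,\qquad n=b(8b+1),\\
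l=(2n-1)n^2,\qquad q=l+2n+1,\qquad g=g(q),\qquad b_2=2g\,2^{h+1}.
\end{gather*}
Note that $s^2+s\le b\le b_2$ and $4s\le2g$.

Construct a list $\mathcal L$ of vectors in $\{0,1\}^{ED}$ containing
\begin{enumerate}
\item[(i)] every unit vector $1_e$;
\item[(ii)] for all scattered sets $P$ and $Q$ of at most $b_2$ edges each, a vector that maximises the rank of $L_{P,Q}$;
\item[(iii)] for every well-linked set of $g$ vertices and every wall listed for it by Lemma 4, the vector $\pi$ of Lemma 5.
\end{enumerate}
This takes polynomial time. Let $\F_0$ be the smallest field of characteristic $2$ with more than $|U||\mathcal L|$ elements. By interpolation, find a vector $\gamma(\tau)$ of polynomials over $\F_0$, of degree less than $|\mathcal L|$, that takes every member of $\mathcal L$ as a value. With independent indeterminates $\lambda_j$ and $\tau_j$, put
$$\Gamma_i=\sum_{j=1}^i\lambda_j\gamma(\tau_j),\qquad a_0=\Gamma_{2l+1},\qquad a=\Gamma_{2l+1+b}.$$
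Any linear combination of at most $i$ members of $\mathcal L$ is a specialisation of $\Gamma_i$.

Suppose that a vector $x$ of polynomials over $\F$ specialises to $x'$. A minor that is non-zero at $x'$ is non-zero at $x$. Likewise, if a submatrix of $K(x')$ is generic, then so is the same submatrix of $K(x)$, since an algebraic relation would specialise after its denominators were cleared. By (ii), which includes the case $P=Q=\emptyset$, and by (1), every vector $x$ that specialises to $a_0$ has $L(x)$ non-singular and satisfies
\begin{equation}
\rank K(x)[P,Q]=\kappa(P,Q)\qquad(P,Q\text{ scattered},\ |P|,|Q|\le b_2).
\end{equation}

Let $f$ be a non-zero $h$-singular polynomial. Expand $f(a+z)$ in new indeterminates $z_e$, and let $S$ be a minimal set of edges such that $\prod_{e\in S}z_e$ has a non-zero coefficient. By property (a), the set $S$ is scattered and
\begin{equation}
f\Big(a+\sum_{e\in S}z_e1_e\Big)=\mu\prod_{e\in S}z_e,\qquad\mu\ne0.
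\end{equation}

We shall prove that $|S|$ is less than a constant $c=c(h)$. This suffices, for then (4) shows that $f(\Gamma_{2l+1+b+c})$ is a non-zero polynomial. It has a bounded number of indeterminates, and its degree in each is less than $|\F_0|$. The required points are the values of $\Gamma_{2l+1+b+c}$ as its indeterminates range over $\F_0$.

For $S'\subseteq S$, write
$$a(S')=a+\sum_{e\in S-S'}z_e1_e,\qquad K_{S'}=K(a(S'))[S',S'].$$
Observe that $a(S')$ specialises to $a$.

\claim{1} For every $S'\subseteq S$ and every diagonal matrix $Y$ over $\Omega$, the nullity of $K_{S'}+Y$ is less than $h$.

Let $\eta_e$ ($e\in S'$) be the diagonal entries of $Y$. Obtain $x$ from $a(S')$ as follows: for each $e\in S'$, multiply the coordinates of all edges leaving $e^-$ by $\eta_e$, and then add $1_e$. If no $\eta_e$ is zero, then property (a) and equation (4), with $z_e=1/\eta_e$ for $e\in S'$, give
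$$f(x)=\mu\prod_{e\in S-S'}z_e.$$
The left side is a polynomial in the $\eta_e$, so this equation holds for every $Y$. Hence $f(x)\ne0$, and $L(x)$ has nullity less than $h$. In the matrix $L(x)L(a(S'))^{-1}$, the rows not indexed by tails of $S'$ are those of the identity. The principal submatrix on the tails of $S'$ is $K_{S'}+Y$. The two nullities are therefore equal, and the claim follows.

\claim{2} There are no disjoint sets $P_1,\dots,P_h\subseteq S$, with union $S'$ of size at most $b_2$, such that $\kappa(S'-P_i,P_i)<|P_i|$ for every $i$.

Suppose otherwise, and choose the sets with $S'$ minimal. Removing an edge from $P_i$ preserves the inequalities for the other sets, and so it must destroy the inequality for $P_i$. By (3), the columns of $K_{S'}[S'-P_i,P_i]$ thus form a minimal dependent set. Hence there is a vector $\xi^i$, with support exactly $P_i$, such that $K_{S'}\xi^i$ vanishes outside $P_i$. For $e\in P_i$, put $\eta_e=-(K_{S'}\xi^i)_e/\xi^i_e$, and let $Y$ have these diagonal entries. Then $K_{S'}+Y$ annihilates the independent vectors $\xi^1,\dots,\xi^h$, contrary to Claim 1.

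\medskip
Call a scattered set {\it $r$-tied} if $\kappa(P,Q)\ge r$ for any two of its subsets $P$ and $Q$ having at least $r2^{h+1}$ edges each. Subsets of an $r$-tied set are $r$-tied.

\claim{3} Let $1\le r\le2g$. Every subset of $S$ that is large enough in terms of $r$, $h$ and $t$ includes an $r$-tied set of size $t$.

Order $S$ linearly, and put $\beta=r2^h$. Consider a set of $2\beta$ edges, with lower half $P$ and upper half $Q$. Colour it red if $\kappa(Q,P)<r$, blue if it is not red and $\kappa(P,Q)<r$, and green otherwise. Ramsey's theorem gives a homogeneous set of size $\max(t,3\beta)$.

Suppose that its colour is not green. After reversing the order if necessary, we have $\kappa(Q,P)<r$ whenever $P$ and $Q$ are $\beta$-subsets of it and $P$ precedes $Q$. Leave $\beta$ edges unused at each end, and choose consecutive blocks $P_1,\dots,P_h$ with $|P_i|=r2^{i-1}$. In the columns $P_i$, the rows belonging to the later blocks have rank less than $r$. The earlier blocks supply only $r(2^{i-1}-1)$ rows. Thus the blocks contradict Claim 2.

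The colour is therefore green. Any two subsets of size at least $2\beta$ include $\beta$-subsets of which one precedes the other. Hence the homogeneous set is $r$-tied, as required.

\medskip
Assume from now on that $|S|\ge c$, where $c$ is large enough for two applications of Claim 3 to yield a set $R\subseteq S$ that is both $4s$-tied and $2g$-tied and has
$$|R|=2b_2\binom{2b_2}{b_2}.$$
We shall derive a contradiction.

\claim{4} The set $R^-$ includes a well-linked set $B$ of size $g$.

By Lemma 3(a) and Menger's theorem, there are $g$ disjoint paths from any $b_2$ vertices of $R^-$ to any $b_2$ vertices of $R^-$. Fix $Z\subseteq R^-$ with $|Z|=2b_2$. Each $b_2$-subset $Z'$ of $Z$ defines two matroids on $R^-$ \cite{Pe}. In one, the independent sets are those that can be linked into $Z'$ by disjoint paths. In the other, they are those that can be linked from $Z'$. In each of these matroids, a set of rank less than $g$ has fewer than $b_2$ elements. We may therefore choose, one vertex at a time, a set $B$ of size $g$ that is independent in all of them.

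Let $X,Y\subseteq B$ with $|X|=|Y|$, and suppose that a set $X_0$ of fewer than $|X|$ vertices separates $X$ from $Y$. For each vertex $v\in Z$, the set $X_0$ separates $X$ from $v$ or separates $v$ from $Y$. One of these alternatives holds for $b_2$ vertices of $Z$. This contradicts the independence of $X$ or of $Y$, and Menger's theorem completes the proof of the claim.

\medskip
One of the walls used in (iii) is attached to $B$. Let $T$ be the set of $n$ edges given for it by Lemma 5. The vector $x$ of that lemma is a specialisation of $a_0$. Hence $K(a_0)[T,T]$ is generic, and in particular $T$ is $4s$-tied.

\claim{5} If $P\subseteq R$, $Q\subseteq T$ and $|P|=|Q|=b$, then $\kappa(P,Q)\ge s$ and $\kappa(Q,P)\ge s$.

Let $X$ be any set of fewer than $2s$ vertices. List $R^--X$ according to a topological order of the strong components of $D-X$. Since $R$ is $4s$-tied, Lemma 3(a) gives a path in $D-X$ from one of the last $b_0$ vertices to one of the first $b_0$. Thus some strong component $C_R$ of $D-X$ omits fewer than $b_1$ vertices of $R^-$. In the same way, some strong component $C_T$ omits fewer than $b_1$ vertices of $T^-$.

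As the wall is attached to $B$, there are $n$ disjoint paths from $T^-$ to $B$. Since $n>2s+2b_1$, one of them avoids $X$, starts in $C_T$ and ends in $C_R$. There is similarly a path in the other direction, and so $C_R=C_T$. Consequently fewer than $2s$ vertices cannot separate $b_1$ vertices of $R^-$ from $b_1$ vertices of $T^-$, or the reverse.

Now suppose that $\kappa(P,Q)<s$, and partition $P$ as in Lemma 3(b). We have just shown that $|P_i|<b_1$ for all $i\ge1$. Hence the sets $P_i$ with $i\ge2$ contain more than $3b_1$ edges in all. They can be grouped into two unions $P'$ and $P''$ of at least $b_1$ edges each. But then $\kappa(P',P'')=0$, although $R$ is $4s$-tied. The same argument with $R$ and $T$ interchanged gives the second inequality.

\claim{6} There is a set $S'\subseteq R$ of size $s$ such that $K(a)[S',S']$ is generic.

Write $K_0=K(a_0)$, and fix $R_0\subseteq R$ with $|R_0|=2b$. Let $\F_1$ be generated over $\F$ by the entries of $K_0[R_0,T]$ and $K_0[T,R_0]$. Its transcendence degree is at most $4bn$. We can therefore discard at most $4bn$ entries of $K_0[T,T]$ so that the others are algebraically independent over $\F_1$. The discarded entries off the diagonal define a graph on $T$ with average degree at most $8b$. By Tur\'an's theorem, it has an independent set $T'$ of size $n/(8b+1)=b$. Let $Y$ be a diagonal matrix of new indeterminates $\eta_e$ ($e\in T'$). Then $K_0[T',T']+Y$ is generic over $\F_1$, and hence so is its inverse $N$.

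Next we choose $S'\subseteq R_0$, with $|S'|=s$, so that
$$G_1=K_0[S',T']\qquad\text{and}\qquad G_2=K_0[T',S']$$
both have rank $s$. This can be done one edge at a time. Indeed, suppose that fewer than $s$ edges have been chosen. By (3) and Claim 5, fewer than $b$ edges of $R_0$ have their row in the span of the chosen rows, and fewer than $b$ have their column in the span of the chosen columns.

Let $x=a_0+\sum_{e\in T'}\eta_e^{-1}1_e$. By the Woodbury identity, $L(x)$ is non-singular and
$$K(x)[S',S']=K_0[S',S']-G_1NG_2.$$
The derivative of this matrix with respect to $\eta_e$ is the product of column $e$ of $G_1N$ with row $e$ of $NG_2$. By Lemma 6(b), the Jacobian of its $s^2$ entries has rank $s^2$. In any characteristic, this implies that the entries are algebraically independent. Since $a$ specialises to $x$, the claim is proved.

\medskip
As $a(S')$ specialises to $a$, the matrix $K_{S'}$ is also generic. Its order is $h^2$, and so Lemma 6(a) contradicts Claim 1. We conclude that $|S|<c$. \epr

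Kullmann's conjecture now follows.

\begin{thm}
For every fixed $k$ there is a deterministic polynomial-time algorithm that decides whether a sign matrix $M$ with $\delta^*(M)\le k$ is splittable. In particular, $2$-colourability of hypergraphs of maximal deficiency at most $k$ is decidable in polynomial time.
\end{thm}

\pf By Lemma 1 it suffices to test a non-empty set $A$ of columns for which a tree is given. If $|VA|=1$, then $A$ is unsplittable. Otherwise fix $o\in VA$ and let $U=VA-\{o\}$. For $v\in U$, let $c(v)$ be the column assigned to the first edge on the path from $v$ to $o$ in the tree. The number $k'$ of other columns in $A$ is $|A|-|VA|+1\le k+1$.

Let $D$ have vertex set $VA$, with an edge $e$ from $v\in U$ to each other row $w$ met by $c(v)$. Put $\varphi_e=\varphi_{c(v)vw}$. Then $D$ is rooted at $o$. Reversing all signs preserves splitting, and so we may set $y_o=0$. For $x\in\Omega^{ED}$, define
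$$\ell_v=\sum_{e^-=v}x_e\varphi_e\qquad(v\in U).$$
The linear parts of these functions are the rows of $L(x)$. For each of the polynomially many ways of choosing forms $\chi_1,\dots,\chi_{k'}$, one from each of the other columns, let
$$f(x)=\sum_{y\in\{0,1\}^U}\ \prod_{v\in U}\ell_v(y)\ \prod_{i=1}^{k'}\chi_i(y).$$
By Lemma 2, this polynomial is $(2k+3)$-singular and can be evaluated in polynomial time. Theorem 4 therefore enables us to decide whether it is zero. It remains to show that $A$ is splittable if and only if $f\ne0$ for some choice of the $\chi_i$.

If $f\ne0$, then some $y$ contributes a non-zero term. Every column of $A$ then has a form with value $1$ at $y$, and so $A$ is splittable.

Conversely, suppose that $y^*$ splits every column of $A$ and that $y^*_o=0$. Choose the $\chi_i$ to have value $1$ at $y^*$. For each $v\in U$, the vectors $(x_e)_{e^-=v}$ over $GF(2)$ with $\ell_v(y^*)=1$ form an affine hyperplane that avoids the origin. They therefore span the space of all such vectors. Since $\det L(x)$ is a non-zero multilinear function of these $|U|$ vectors, there is an $x$ over $GF(2)$ with $L(x)$ non-singular and $\ell_v(y^*)=1$ for all $v$. For this $x$, the product $\prod_v\ell_v(y)$ is $1$ at $y^*$ and $0$ elsewhere. Hence $f(x)=1$. \epr

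\begin{thm}
Let $k$ be fixed, and let $M$ be a sign matrix with $m$ rows and at most $m+k$ columns. One can decide in deterministic polynomial time
\begin{enumerate}
\item[(a)] whether $M$ is an L-matrix;
\item[(b)] whether $M$ has no zero row and its columns form a minimal unsplittable set.
\end{enumerate}
\end{thm}

\pf First try to match the rows to distinct columns that meet them. If this is impossible, then every $m\times m$ minor vanishes and the answer to (a) is negative. The answer to (b) is then negative by Lemma 1. Otherwise at most $k$ columns are unmatched, and so $\delta^*(M)\le k$. Part (b) is now settled by applying Theorem 5 to $M$ and to each matrix obtained from it by deleting one column.

For (a), call a non-zero signing a {\it witness} if it splits every column that meets its support. It is well known \cite{BS,KLM} that $M$ is an L-matrix if and only if it has no witness. Indeed, the signs of the coefficients in a dependence among the rows form a witness. Conversely, a witness becomes such a dependence when the magnitudes in each column are suitably chosen.

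For a set $R$ of rows, let $M_R$ be the submatrix formed by $R$ and the columns that meet $R$. We maintain a set $R$ such that every witness is supported in $R$ and $\delta^*(M_R)\le k$. Initially $R$ contains every row. If $R=\emptyset$, then $M$ is an L-matrix. If $R\ne\emptyset$ and $M_R$ is splittable, then a strict signing that splits it, extended by zeros, is a witness. In the remaining case we use Theorem 5 to find a minimal unsplittable set $A$ of columns of $M_R$, and we replace $R$ by $R-VA$. Here and below, the operator $V$ refers to $M_R$. We check that both conditions are preserved.

Suppose that a witness $\sigma$ is non-zero somewhere on $VA$. The columns of $A$ that avoid its support form a proper subset of $A$, and hence are split by a strict signing $\sigma'$. Use $\sigma$ on its support and $\sigma'$ elsewhere. The resulting signing splits all of $A$, a contradiction.

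Next, let $A'$ be a set of columns that meet $R-VA$. It is disjoint from $A$, and $|A|\ge|VA|$ by Lemma 1. Therefore
$$|A'|-|VA'-VA|\le|A\cup A'|-|V(A\cup A')|\le k.$$
As $VA\ne\emptyset$, the procedure stops after at most $m$ replacements. \epr

The exponents in these algorithms depend on $k$ through Ramsey's theorem and Theorem 3, and they are very large. We have not determined whether there is a deterministic algorithm whose exponent is independent of $k$.

\end{document}
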